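\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Leak}{\mathit{Leak}}

\title{From local to global identifiability of linear compartmental models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A model is locally identifiable if noiseless data determine its parameters up to a finite set. For linear compartmental models, this set has been described in only a few families, and little is known about when the data also determine the graph. We address both problems with one rank condition, which applies to every strongly connected graph and can be tested in randomized polynomial time. When it holds, we characterize all models with no more edges that reproduce generic data. Under a connectivity hypothesis, the data determine the graph and the parameters up to evident symmetries. We then prove a local-to-global theorem: every model that is locally identifiable up to scaling satisfies the condition once each compartment is divided into two or more stages. The condition also holds for all models built from ears with at least two interior compartments. This class contains a subdivision of every strongly connected graph, and we compute its identifiability degrees. Any number of inputs and outputs is allowed.

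\vspace{.1in}
\noindent{\bf MSC Codes:} 93B30, 92C45, 34A55, 05C50, 15A15

\vspace{.1in}
\noindent{\bf Keywords:} Linear compartmental model, global identifiability, identifiability degree, indistinguishability
\end{abstract}

\maketitle

\section{Introduction}

Linear compartmental models describe the exchange of a drug, tracer, or nutrient among the parts of a system. The exchanges are the edges of a directed graph, and their rates are the parameters. An experimenter feeds material into some compartments (the inputs) and measures others (the outputs). The structural identifiability problem, which goes back to Bellman and {\AA}str\"om~\cite{BA}, asks what such an experiment reveals about the parameters.

A model is (generically locally) \emph{identifiable} if noiseless data determine the parameters up to a finite set. This is a rank condition on a Jacobian matrix, and it can be tested in randomized polynomial time~\cite{Sed}. Graph-theoretic characterizations were found by Bortner \emph{et al.}~\cite{BGMSS} for bidirected trees with one input and one output, and by Ahmed \emph{et al.}~\cite{cycle} for directed cycles with any inputs and outputs. The latter work is our starting point.

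Local identifiability leaves open which parameter values are the true ones, and it presumes that the graph is known. We consider the following questions.
\begin{enumerate}[label=({\bf Q\arabic*})]
\item Which parameter vectors give the same data, and how many are there?
\item Which other graphs give the same data?
\item How do the classifications for trees and cycles extend to other graphs?
\end{enumerate}
The number in ({\bf Q1}) is the \emph{identifiability degree}. Questions ({\bf Q1}) and ({\bf Q3}) are posed in the survey of Meshkat and Shiu~\cite[\S5]{survey}, and ({\bf Q3}) also in~\cite{cycle}. Answers to ({\bf Q1}) have been obtained one family at a time, for certain catenary, mammillary, and cycle models~\cite{mamm,CLR,GMS}. Individual models can be treated by elimination~\cite{HOPY}. Question ({\bf Q2}) is the \emph{indistinguishability} problem. Godfrey and Chapman gave necessary conditions for indistinguishability~\cite{GC}, and Bortner and Meshkat gave sufficient conditions for some families~\cite{BM2}.

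We show that a second rank condition gives access to both ({\bf Q1}) and ({\bf Q2}). Let $f(s)$ be the transfer function of a model, and let $T$ be the span of its partial derivatives, where input and output gains and all diagonal entries count as parameters. Local identifiability concerns $\dim T$. We call the model \emph{rigid} if $T+sT$ has the largest dimension permitted by certain relations that every model satisfies (Definition~\ref{def:rigid}). In the next statement, two compartments are \emph{in series} if they lie on the same cycles and the same input-to-output paths.

\begin{theorem*}[Theorems~\ref{thm:main} and~\ref{thm:prime}]
Consider a rigid model with generic parameters, and any strongly connected model with no more edges. The two have the same input-output equations if and only if, after renumbering, they have the same series classes, the same characteristic polynomial on each class, and the same remaining cycle and path sums. If the first model is also ``prime'', then the two differ only by renumbering, rescaling, reordering compartments along unbranched paths, and possibly reversing all edges.
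\end{theorem*}

Our second main result converts local identifiability into rigidity, on an arbitrary graph. It uses the division of a compartment into successive stages, which is a standard way to model residence times that are not exponential~\cite{HK}.

\begin{theorem*}[Theorem~\ref{thm:stages}]
Suppose that a strongly connected model is locally identifiable up to scaling. If every compartment is replaced by a directed path of two or more compartments, then the resulting model is rigid.
\end{theorem*}

The number two cannot be lowered. For example, all bidirected trees with $n$ compartments, observed and fed at the root, are indistinguishable. Their two-stage versions determine the tree (Example~\ref{ex:trees}).

Many models are rigid without any modification. We prove this for \emph{long-ear models}, which include most directed-cycle models and a subdivision of every strongly connected model. For these we also answer ({\bf Q3}) and compute the identifiability degree. Table~\ref{tab} summarizes the results.

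\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
Models & Result & Reference\\
\midrule
rigid & all equivalent models with no more edges & Theorem~\ref{thm:main}\\
rigid and prime & the data determine the graph & Theorem~\ref{thm:prime}\\
expected dimension & every staged version is rigid & Theorem~\ref{thm:stages}\\
expected dimension & identifiable $\Leftrightarrow$ leak-linked & Proposition~\ref{prop:leaks}\\
long-ear & rigid; the degree is the order of a group & Theorems~\ref{thm:ears} and~\ref{thm:degree}\\
\bottomrule
\end{tabular}
\medskip
\caption{Results for strongly connected models with any number of inputs and outputs. ``Expected dimension'' means locally identifiable up to scaling.}\label{tab}
\end{table}

Our proof compares tangent spaces at two parameter vectors with the same data. Connelly used this principle to prove his rank criterion for the global rigidity of frameworks~\cite{Con}, and our terminology refers to that analogy. The new observation is that multiplication by $s$ singles out, inside $T$, the directions in which only the diagonal of the compartmental matrix moves. To pass from cycle sums to graphs, we use a theorem of Loewy on principal minors~\cite{Loewy}.

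Section~\ref{sec:background} gives background and defines rigidity. Section~\ref{sec:global} treats global identifiability of rigid models, and Section~\ref{sec:families} shows that staged and long-ear models are rigid. Section~\ref{sec:degree} concerns leaks and the identifiability degree. We close with open problems in Section~\ref{sec:discussion}.

\section{Background}\label{sec:background}

We recall linear compartmental models (Section~\ref{sec:models}), express their input-output equations through cycles (Section~\ref{sec:networks}), and introduce the rank condition (Section~\ref{sec:rank}). We write $[n]=\{1,\dots,n\}$.

\subsection{Linear compartmental models and identifiability}\label{sec:models}

A \textbf{model} $\M=(G,\In,\Out,\Leak)$ consists of a directed graph $G=([n],E)$, without loops or repeated edges, and three sets of vertices. The vertices are called \textbf{compartments}. \emph{Throughout, $n\ge2$, the graph $G$ is strongly connected, and $\In$ and $\Out$ are nonempty.} The elements of $\In\cup\Out$ are the \textbf{terminals}, and $\tau$ is their number.

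An edge $j\to i$ carries a parameter $k_{ij}$, and a leak $j\in\Leak$ carries a parameter $k_{0j}$. The compartmental matrix $A$ has off-diagonal entries $k_{ij}$, with zeros at non-edges. Its diagonal is chosen so that column $j$ sums to $-k_{0j}$ if $j\in\Leak$, and to $0$ otherwise. The dynamics are $x'=Ax+u$, where $u_j=0$ for $j\notin\In$, and one observes $y_i=x_i$ for $i\in\Out$. Put
\[
\chi(s)=\det(sI-A),\qquad f_{ij}(s)=\big((sI-A)^{-1}\big)_{ij}\quad (i\in\Out,\ j\in\In).
\]
The matrix $f$ is the \textbf{transfer function}. The \textbf{input-output equations} are $\chi(\tfrac{d}{dt})y_i=\sum_j(\chi f_{ij})(\tfrac{d}{dt})u_j$ \cite{MSE}. The \textbf{coefficient map} sends a parameter vector to the coefficients of these equations. For strongly connected models, identifiability from data can be assessed from this map~\cite{OPT}.

A parameter vector $k$ is \textbf{generic} if its entries are algebraically independent over $\Q$. This excludes a set of measure zero. The \textbf{fiber} of $k$ is the set of complex parameter vectors with the same input-output equations. The model is \textbf{identifiable} if the fiber of a generic $k$ is finite, and the size of the fiber is then the \textbf{identifiability degree}. A single parameter is \textbf{identifiable} if it takes finitely many values on this fiber. Equivalently, its differential vanishes on the kernel of the Jacobian matrix of the coefficient map at $k$.

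Rescaling the $n-\tau$ nonterminal states does not change the input-output equations. So, when every compartment has a leak, the Jacobian matrix has rank at most $|E|+\tau$. As in~\cite{BM1,MS}, we say that $\M$ has the \textbf{expected dimension}, or is \textbf{locally identifiable up to scaling}, if $(G,\In,\Out,[n])$ attains this rank. For instance, every identifiable model with $\tau$ leaks has the expected dimension.

\subsection{Networks and cycle weights}\label{sec:networks}

A \textbf{network} is a strongly connected directed graph on $\{0\}\cup[n]$, without loops or repeated edges. Its \textbf{input edges}, those leaving $0$, are labeled by a set $\In$. Its \textbf{output edges}, those entering $0$, are labeled by a set $\Out$. We write $m$ for the number of edges. The network $\hG$ of a model is obtained from $G$ by adding edges $0\to j$ for $j\in\In$ and $i\to0$ for $i\in\Out$, so that
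\[
m=|E|+|\In|+|\Out|.
\]
Leaks are not edges of $\hG$.

A \textbf{weighting} of a network consists of a vector $d\in\C^n$ and complex edge weights $w$. It defines a matrix $A$ with diagonal $d$, whose entry $(i,j)$ is the weight of $j\to i$. The weights of the input and output edges, called \textbf{gains}, form matrices $B$ and $C$. We put $\chi=\det(sI-A)$ and $f=C(sI-A)^{-1}B$. A parameter vector of a model gives a weighting in which all gains are $1$.

Cycles and paths are directed and simple unless we say otherwise. For a cycle $\gamma$ of the network, $V(\gamma)\subseteq[n]$ is its set of compartments, and its weight $c_\gamma$ is the product of its edge weights. For $S\subseteq[n]$, we define two kinds of sums over the cycles with $V(\gamma)=S$.
\begin{itemize}
\item The \textbf{cycle sum} $c(S)$ is the total weight of those that avoid $0$.
\item The \textbf{path sum} $c_{ij}(S)$ is the total weight of those that use input edge $j$ and output edge $i$.
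\end{itemize}
Put $z_i=s-d_i$ and $z^S=\prod_{i\in S}z_i$. Let $\chi_S$ be the characteristic polynomial of the principal submatrix of $A$ on $S$. The cycle expansion of determinants gives Mason's formulas~\cite{Mason}:
\begin{equation}\label{eq:mason}
\chi_S=\sum_{\mathcal F}(-1)^{|\mathcal F|}\,z^{S\smallsetminus\bigcup\mathcal F}\prod_{R\in\mathcal F}c(R),
\qquad
\chi f_{ij}=\sum_S c_{ij}(S)\,\chi_{[n]\smallsetminus S}.
\end{equation}
Here $\mathcal F$ ranges over families of disjoint nonempty subsets of $S$. Dividing by $z^{[n]}$ shows that $f$ is a rational function, over $\Q$, of the quantities
\begin{equation}\label{eq:xi}
\xi_\gamma=c_\gamma/z^{V(\gamma)}.
\end{equation}

Two vertices of a directed graph are \textbf{in series} if they lie on the same cycles. The resulting equivalence classes of compartments of a network are its \textbf{series classes}, or simply \textbf{classes}.

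\begin{example}\label{ex:running}
Let $G$ consist of the cycles $1\to2\to3\to1$ and $1\to4\to5\to1$, with $\In=\Out=\{1\}$ and $\Leak=\{2\}$. Then $n=5$ and $m=8$. The classes are $\{1\}$, $\{2,3\}$, and $\{4,5\}$, and
\[
\frac1{f}=z_1-\frac{k_{21}k_{32}k_{13}}{z_2z_3}-\frac{k_{41}k_{54}k_{15}}{z_4z_5}.
\]
\end{example}

A \textbf{scaling} multiplies the weight of each edge $j\to i$ by $h_i/h_j$, where $h_0=1$ and $h_1,\dots,h_n\in\C^*$. It preserves $\chi$ and $f$. Let $\Lambda$ be the lattice of integer circulations of the network. It has rank $m-n$, and by strong connectivity it is generated by the cycles. Weightings with nonzero edge weights, taken up to scaling, therefore form the irreducible $m$-dimensional variety
\[
\cP=\C^n\times\operatorname{Hom}(\Lambda,\C^*),
\]
whose points are specified by the $d_i$ and the $c_\gamma$. A weighting is \textbf{generic} if the field $\Q(d,c)$ generated by these numbers has the maximum transcendence degree, $m$. All edge weights are then nonzero, because the cycles that avoid a given edge span a lattice of smaller rank.

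\begin{lemma}\label{lem:generic}
Let $k$ be a generic parameter vector of a model. Add a number $\lambda$ to every $d_i$, and replace the gains by new numbers. If $\lambda$ and the gains are algebraically independent over $\Q(k)$, then the resulting weighting is generic.
\end{lemma}

\begin{proof}
The map from $(k,\lambda,\text{gains})$ to $\cP$ is defined over $\Q$, so it suffices to show that it is dominant. Take any real weighting with positive edge weights. By the Perron--Frobenius theorem, $A$ has a positive left eigenvector $h$, with some eigenvalue $\lambda$. After scaling by $h$, the columns of $A-\lambda I$ sum to zero. So this matrix is compartmental, with all leak parameters zero. Such weightings are Zariski dense.
\end{proof}

\subsection{The rank condition}\label{sec:rank}

At a given weighting, let $T$ be the $\C$-span of the partial derivatives of $f$ with respect to the $d_i$ and all $m$ edge weights. It is a space of matrices of rational functions of $s$.

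\begin{definition}\label{def:rigid}
A network is \textbf{rigid} if, at a generic weighting,
\[
\dim(T+sT)=2m-n.
\]
A model is \textbf{rigid} if its network is. This does not depend on the leaks.
\end{definition}

Lemma~\ref{lem:relations} below shows that $2m-n$ is an upper bound. Linear independence of rational functions can be checked at finitely many values of $s$, so it is an open condition on any parameters on which they depend regularly. We refer to this fact as \emph{semicontinuity}. In particular, a single weighting with $\dim(T+sT)\ge 2m-n$ proves rigidity.

\begin{remark}[Testing rigidity]
Let $J_r$ be the Jacobian matrix of the entries of $CA^rB$ with respect to $(d,w)$, and let $J_{-1}=0$. We have $f=\sum_{r\ge0}CA^rB\,s^{-r-1}$. Each entry of an element of $T+sT$ is a polynomial of degree at most $2n$ divided by $\chi^2$, so it vanishes if its coefficients of $s^0,\dots,s^{-2n}$ do. Hence $\dim(T+sT)$ is the rank of the matrix with block rows $(J_{r-1}\mid J_r)$, for $0\le r\le2n$. Evaluation at random integers tests rigidity in randomized polynomial time, and a positive answer is a proof.
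\end{remark}

\begin{lemma}\label{lem:expected}
Consider a generic weighting of the network of a model. Then $\chi$ has simple roots and is the reduced denominator of every $f_{ij}$. The model has the expected dimension if and only if $\dim T=m$.
\end{lemma}

\begin{proof}
Since $G$ is strongly connected, $\chi$ is irreducible as a polynomial in $s$ and the entries of $A$ \cite[\S9.2]{BR}. Each $\chi f_{ij}$ is nonzero and has degree less than $n$. This proves the first claim, and it shows that $f$ generically determines the input-output equations.

The weightings with unit gains fill the subvariety $\cP_1\subseteq\cP$ on which the cycles $0\to t\to0$, for $t\in\In\cap\Out$, have weight $1$. It is irreducible of dimension $|E|+\tau$. So the expected dimension means that $f$ is generically finite on $\cP_1$. Multiplying the output gains at these $t$ by constants identifies $\cP$ with $\cP_1\times(\C^*)^{\In\cap\Out}$. This multiplies rows of $f$ by the same constants, which are recovered as $\lim_{s\to\infty}sf_{tt}$. Thus $f$ is generically finite on $\cP_1$ if and only if it is generically finite on $\cP$.
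\end{proof}

\section{Global identifiability of rigid models}\label{sec:global}

This section answers ({\bf Q1}) and ({\bf Q2}) for rigid models. The statements are in Section~\ref{sec:results}, and the proofs are in Sections~\ref{sec:derivations}--\ref{sec:primeproof}.

\subsection{Results}\label{sec:results}

Primed symbols refer to a second model. When we renumber its compartments, its input and output edges keep their labels. So a renumbering need not fix the terminals.

\begin{theorem}[Equivalent models]\label{thm:main}
Let $\M=(G,\In,\Out,\Leak)$ be a rigid model, with a generic parameter vector $k$. Let $\M'=(G',\In,\Out,\Leak')$ be any model with $|E'|\le|E|$, with any complex parameter vector $k'$. Then $(\M,k)$ and $(\M',k')$ have the same input-output equations if and only if the compartments of $\M'$ can be renumbered so that the two networks have the same series classes, and:
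\begin{enumerate}[label=(\alph*)]
\item $\chi'_U=\chi_U$ for every class $U$,
\item $c'(S)=c(S)$ for every set $S$ that is not a class, and
\item $c'_{ij}(S)=c_{ij}(S)$ for every set $S$, every $i\in\Out$, and every $j\in\In$.
\end{enumerate}
In this case, $|E'|=|E|$ and all edge parameters in $k'$ are nonzero.
\end{theorem}

\begin{remark}
Suppose that no class is the vertex set of a cycle of $G$ or $G'$. Then the renumbering can be chosen so that $d'=d$, and the theorem implies that $A$ and $A'$ have the same principal minors. Chatterjee, Ghosh, Gurjar, and Raj~\cite[Theorem~1.1]{CGGR} give explicit moves that connect any two irreducible matrices with this property.
\end{remark}

To recover the graph itself, we need a connectivity hypothesis. A \textbf{link} is an edge $i\to j$ of $G$ that is the only edge of $\hG$ leaving $i$ and the only edge of $\hG$ entering $j$. The links partition the compartments into maximal paths, possibly of length $0$, which we call \textbf{chains}.

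\begin{definition}
The \textbf{skeleton} of a model is obtained from $\hG$ by contracting all links, and by deleting the vertex $0$ if all terminals lie in one chain. A \textbf{split} of a directed graph is a partition of its vertices into two parts, each of size at least $2$, such that no two vertex-disjoint edges cross it in the same direction. A model is \textbf{prime} if its skeleton has at least four vertices, no loops, and no split.
\end{definition}

For example, a bidirected graph has no split if it is $2$-connected. So the model obtained by replacing each compartment of a $2$-connected bidirected network, with $n\ge3$, by a path is prime.

\begin{theorem}[Recovering the graph]\label{thm:prime}
In Theorem~\ref{thm:main}, suppose that $\M$ is also prime. Then the input-output equations agree if and only if the weighted network of $(\M',k')$ is obtained from that of $(\M,k)$ by the following operations:
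\begin{enumerate}
\item renumbering the compartments,
\item scaling,
\item permuting the diagonal entries $d_i$ within chains, and
\item if $|\In|=|\Out|=1$, reversing all edges, so that the input and output change places.
\end{enumerate}
\end{theorem}

\subsection{Derivations}\label{sec:derivations}

Fix a generic weighting of a network. Let $K$ and $K_0$ be the algebraic closures in $\C$ of $\Q(d,c)$ and $\Q(c)$, respectively. The $d_i$ are algebraically independent over $K_0$. The derivations of $K$ form a $K$-vector space $\operatorname{Der}K$ of dimension $m$. A derivation $\delta$ is specified freely by the values $\delta d_i$ and by the homomorphism $\Lambda\to K$ with $\gamma\mapsto\delta c_\gamma/c_\gamma$. We extend derivations to $K(s)$ by $\delta s=0$.

For $x\in K^n$, put $x(\gamma)=\sum_{i\in V(\gamma)}x_i$. This extends to a homomorphism on $\Lambda$, because the flow through a compartment is a linear function of a circulation. Define derivations $\partial_x$ and $\theta_x$ by
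\[
\partial_xd_i=x_i,\quad \partial_xc_\gamma=0,\qquad\qquad
\theta_xd_i=x_id_i,\quad \theta_xc_\gamma=x(\gamma)\,c_\gamma.
\]
The $\partial_x$ are exactly the derivations over $K_0$, so their common kernel is $K_0$. We write $\partial_j$ and $\theta_j$ when $x$ is the $j$-th unit vector.

\begin{lemma}\label{lem:relations}
For all $x\in K^n$ and all cycles $\gamma$, we have $\theta_x\xi_\gamma=s\,\partial_x\xi_\gamma$, and hence $\theta_xf=s\,\partial_xf$. Consequently $\dim(T+sT)\le2m-n$. The network is rigid if and only if the pairs $(\theta_x,\partial_x)$ are the only pairs of derivations $(\delta_0,\delta_1)$ with $\delta_0f=s\,\delta_1f$. In that case, $\delta f=0$ implies $\delta=0$, and so $\dim T=m$.
\end{lemma}

\begin{proof}
By~\eqref{eq:xi},
\[
\frac{\theta_x\xi_\gamma}{\xi_\gamma}=\sum_{i\in V(\gamma)}\Big(x_i+\frac{x_id_i}{s-d_i}\Big)=s\sum_{i\in V(\gamma)}\frac{x_i}{s-d_i}=s\,\frac{\partial_x\xi_\gamma}{\xi_\gamma}.
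\]
Since $f$ factors through $\cP$, the matrices $\delta f$ span $T$. They have coefficients in $K$, so their linear relations over $K$ and over $\C$ agree. Thus $\dim(T+sT)$ is the rank of the map $(\delta_0,\delta_1)\mapsto\delta_0f-s\,\delta_1f$ on the $2m$-dimensional space $(\operatorname{Der}K)^2$. The pairs $(\theta_x,\partial_x)$ form an $n$-dimensional subspace of its kernel. For the last claim, consider the pair $(\delta,0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Every cycle that meets a class contains it. So, if $S$ is a union of classes, we may collect the terms of~\eqref{eq:mason} to obtain
\begin{equation}\label{eq:classes}
\chi_U=z^U-c(U),\qquad
\chi_S=\sum_{\mathcal F}(-1)^{|\mathcal F|}\prod_{R\in\mathcal F}c(R)\prod_{U\subseteq S\smallsetminus\bigcup\mathcal F}\chi_U.
\end{equation}
Here $U$ denotes a class, and $\mathcal F$ ranges over families of disjoint subsets of $S$, each a union of at least two classes. Conditions (a)--(c) therefore imply that $\chi'=\chi$ and $f'=f$.

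Conversely, assume that $\chi'=\chi$ and $f'=f$. Both models then have $n$ compartments. Apply the same shift and the same gains, as in Lemma~\ref{lem:generic}, to both weightings. This affects neither the assumption nor the conclusion, and it makes the first weighting generic.

\medskip\noindent
{\bf Step 1: The two weightings have the same diagonal derivations.}
No nonzero derivation of $K$ kills $f$. So the coefficients of its entries, in lowest terms, generate a field of transcendence degree $m$. This field lies in $\Q(d',c')$, whose transcendence degree is at most $m'\le m$. Hence $m'=m$, the second weighting is generic, and $\Q(d',c')$ has algebraic closure $K$. This proves the last sentence of the theorem.

The second weighting thus defines derivations $\partial'_{x'}$ and $\theta'_{x'}$ of $K$, and they satisfy $\theta'_{x'}f=s\,\partial'_{x'}f$. By Lemma~\ref{lem:relations} and a dimension count, there is a linear bijection $x\leftrightarrow x'$ of $K^n$ such that
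\begin{equation}\label{eq:match}
\partial_x=\partial'_{x'}\quad\text{and}\quad\theta_x=\theta'_{x'}.
\end{equation}
Taking common kernels of the $\partial_x$ shows that $K_0$ is also the algebraic closure of $\Q(c')$. The all-ones vector $\mathbf 1$ corresponds to itself, because $\partial_{\mathbf 1}f=-\partial f/\partial s=\partial'_{\mathbf 1}f$.

\medskip\noindent
{\bf Step 2: The diagonal of $A'$ is governed by polynomials in $z$.}
For $S\subseteq[n]$, put
\[
P_S=\prod_{i\in S}(s-d'_i)\in K[s].
\]
The elements $z_1,\dots,z_n\in K[s]$ are algebraically independent over $K_0$. We claim that, for every class $U'$ of $\hG'$, the polynomial $P_{U'}$ lies in $K_0[z]$ and has total degree $|U'|$.

First let $\gamma$ be a cycle of $\hG'$ with $\ell$ compartments. Put $g=1/\xi'_\gamma=P_{V(\gamma)}/c'_\gamma$. By Lemma~\ref{lem:relations} and~\eqref{eq:match}, we have $\theta_jg=s\,\partial_jg$. Put $\eta_j=\theta_j-d_j\partial_j$. Then
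\begin{equation}\label{eq:pde}
z_j\,\partial_jg=\eta_jg\qquad(j\in[n]).
\end{equation}
The derivation $\eta_j$ kills every $d_i$. It fixes the weights of the cycles of $\hG$ through $j$, and it kills the other cycle weights. So the $\eta_j$ and $\partial_i$ commute, as their commutators vanish on generators. For a multi-index $\alpha$, applying $\partial^\alpha$ to~\eqref{eq:pde} gives
\[
(s-d_j)\,\partial_j\partial^\alpha g=(\eta_j+\alpha_j)\,\partial^\alpha g.
\]
Both sides are polynomials in $s$. By induction, $\deg_s\partial^\alpha g\le\ell-|\alpha|$, where a negative bound means that $\partial^\alpha g=0$. Hence the coefficient of $s^{\ell-r}$ in $g$ is killed by every $\partial^\alpha$ with $|\alpha|=r+1$. Such an element of $K$ is a polynomial in $d$ over $K_0$ of degree at most $r$: its derivatives of order $r$ lie in $K_0$, so we may subtract a form of degree $r$ and use induction.

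It follows that $P_{V(\gamma)}$ lies in $K_0[d,s]=K_0[z][s]$ and has total degree $\ell$. It is killed by $\partial'_{\mathbf 1}+\partial/\partial s=\partial_{\mathbf 1}+\partial/\partial s$. This operator kills every $z_i$ and sends $s$ to $1$. Therefore $P_{V(\gamma)}\in K_0[z]$.

The $d'_i$ are distinct, so $P_{U'}$ is obtained from the polynomials $P_{V(\gamma)}$ by greatest common divisors and exact divisions. It thus lies in $K_0(d)[s]$, and it is a monic factor of some $P_{V(\gamma)}$. By Gauss's lemma, it is a factor in $K_0[z][s]$, and so it lies in $K_0[z]$. Finally, $P_{V(\gamma)}$ is the product of the $P_{U'}$ with $U'\subseteq V(\gamma)$. Each factor has total degree at least $|U'|$, and these degrees sum to $\ell$. This proves the claim.

\medskip\noindent
{\bf Step 3: The polynomials $P_{U'}$ involve disjoint sets of variables.}
We read $\chi'=\chi$ as an identity in $K_0[z]$. Give each $z_i$ a positive real degree $\omega_i$. By~\eqref{eq:mason}, the leading form of $\chi$ is $z^{[n]}$. Also, $\chi'$ is the product of all the $P_{U'}$ plus a $K_0$-linear combination of proper subproducts, which have smaller degree. So, for every $\omega$, the leading forms of the $P_{U'}$ have product $z^{[n]}$.

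Take $\omega=\mathbf 1$. The leading form of $P_{U'}$ is then $z^U$ for a set $U$ with $|U|=|U'|$; the coefficient is $1$ because $P_{U'}$ is monic in $s$. These sets $U$ partition $[n]$. For general $\omega$, the degree of $P_{U'}$ is at least $\sum_{i\in U}\omega_i$. The degrees sum to $\sum_i\omega_i$, so equality holds. Letting $\omega$ approach each unit vector, we find that every monomial of $P_{U'}$ divides $z^U$.

\medskip\noindent
{\bf Step 4: The sets $U$ are the classes of $\hG$.}
Suppose that $x$ is supported on $U$. By Step~3, $\partial_x$ kills the polynomial of every class of $\hG'$ other than $U'$, and hence it kills the roots of these polynomials. So $x'$ is supported on $U'$. Since $|U|=|U'|$, the bijection in~\eqref{eq:match} restricts to a bijection $K^U\to K^{U'}$.

If the entries of $x'\in K^{U'}$ sum to zero, then $\theta'_{x'}$ kills every $c'_\gamma$, and so it kills $K_0$. By~\eqref{eq:match}, $x(\gamma)=0$ for every cycle $\gamma$ of $\hG$. Thus the indicator vectors of the sets $V(\gamma)\cap U$ all annihilate one hyperplane of $K^U$. The nonzero ones are proportional, and so they are equal. Every compartment lies on a cycle, so $U$ is contained in a class of $\hG$.

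Conversely, let $i$ and $j$ be in series in $\hG$. Then $\eta_i=\eta_j$. By~\eqref{eq:pde}, the operator $z_i\partial_i-z_j\partial_j$ kills $P_{V(\gamma)}$ for every cycle $\gamma$ of $\hG'$. On $K_0[z]$ we have $\partial_i=-\partial/\partial z_i$. So $z_i$ and $z_j$ have equal exponents in every monomial of $P_{V(\gamma)}$. The leading monomials show that the classes of $\hG'$ associated with $i$ and with $j$ lie on the same cycles, so they coincide. Hence each $U$ is a full class. The other monomials, together with Step~3, show that $P_{U'}-z^U\in K_0$.

\medskip\noindent
{\bf Step 5: Comparing coefficients.}
Renumber the compartments of $\M'$ so that $U'=U$ for every class. By Step~4 and~\eqref{eq:classes}, we have $\chi'_U=\chi_U+\epsilon_U$ with $\epsilon_U\in K_0$. The $\chi_U$ are algebraically independent over $K_0$, so we may compare the two sides of $\chi'=\chi$ as polynomials in them.

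By~\eqref{eq:classes}, the monomial that omits only the class $U$ has coefficient $\epsilon_U$ on the left and $0$ on the right. This proves (a). Next let $S$ be a union of at least two classes. The monomial that omits exactly the classes in $S$ has coefficient $-c(S)$, plus a polynomial in the cycle sums of smaller such unions. The same holds with primes, so (b) follows by induction on $|S|$. (For sets that are not unions of classes, all sums are zero.)

Now $\chi'_S=\chi_S$ for every union of classes $S$. These polynomials have distinct leading monomials $z^S$, so they are linearly independent over $K_0$. The second formula in~\eqref{eq:mason} gives (c). \qed

\subsection{Proof of Theorem~\ref{thm:prime}}\label{sec:primeproof}

A \textbf{cut} of a square matrix is a partition of its index set into two parts, each of size at least $2$, such that both off-diagonal blocks have rank at most $1$.

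\begin{proposition}[Loewy~\cite{Loewy}]\label{prop:loewy}
Let $W$ be an irreducible matrix of size at least $4$ over a field, and suppose that $W$ has no cut. Every matrix with the same principal minors as $W$ is diagonally similar to $W$ or to its transpose.
\end{proposition}

We also need the structure of a graph around a set of vertices in series.

\begin{lemma}\label{lem:series}
Let $U$ be a set of $r\ge2$ vertices of a strongly connected directed graph that are pairwise in series. Then $U$ has a cyclic ordering $i_1,\dots,i_r$, and the other vertices have a partition into possibly empty sets $X_1,\dots,X_r$, such that every edge starting in $X_a\cup\{i_a\}$ ends in $X_a\cup\{i_{a+1}\}$.
\end{lemma}

\begin{proof}
For $i,j\in U$, draw an arrow $i\Rightarrow j$ if some walk of positive length from $i$ to $j$ has no interior vertex in $U$. The arrows form a strongly connected graph on $U$. A cycle of arrows gives a closed walk, which contains a cycle meeting $U$, and so it visits all of $U$. Thus every cycle of arrows is spanning, and the arrows form a single cycle $i_1\Rightarrow\cdots\Rightarrow i_r\Rightarrow i_1$. Let $X_a$ consist of the vertices outside $U$ that can be reached from $i_a$ without meeting $U$ again. These sets cover the vertices outside $U$. They are disjoint, because a walk from $X_a$ first meets $U$ at $i_{a+1}$. The statement about edges follows.
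\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Operations (1)--(4) preserve $\chi$ and $f$, by~\eqref{eq:mason}. Conversely, assume that the input-output equations agree. Renumber as in Theorem~\ref{thm:main}, and give both networks the same gains, algebraically independent over $\Q(k)$. Put $H=\hG$ and $H'=\hG'$, unless the vertex $0$ was deleted from the skeleton of $\M$, in which case put $H=G$ and $H'=G'$.

\medskip\noindent
{\bf Step 1: The classes of $\M$ are its chains.}
Suppose that two vertices $i_1,i_2$ of the skeleton are in series, and apply Lemma~\ref{lem:series} to them. If $X_1$ and $X_2$ are both nonempty, then $X_1\cup\{i_1\}$ is one side of a split. Otherwise $\{i_1,i_2\}$ is one side of a split. So no two vertices of the skeleton are in series, and the classes are the chains.

The skeleton has no loops, so no class is the vertex set of a cycle of $G$. By (b) and (c), the vertex set of every cycle of $H$ is that of a cycle of $H'$. Hence compartments in different classes are not in series in $H'$ either.

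\medskip\noindent
{\bf Step 2: Applying Loewy's theorem.}
Let $W$ be the weighted adjacency matrix of the skeleton, where the link weights of each chain are absorbed into the edges leaving it. Its nonzero entries are algebraically independent. Two disjoint edges that cross a partition in the same direction give a nonzero $2\times2$ minor, so $W$ has no cut.

Let $W'$ be the weighted adjacency matrix of $H'$. Let $N$ consist of any one representative of each class, together with $0$ if it is a vertex of $H'$. The set $J$ of remaining vertices contains no cycle, so the block $W'_{JJ}$ is nilpotent. Put
\[
\widetilde W=W'_{NN}+W'_{NJ}(I-W'_{JJ})^{-1}W'_{JN}.
\]
An off-diagonal entry of $\widetilde W$ is the total weight of the paths between two vertices of $N$ whose interiors lie in $J$.

Let $Z$ be a diagonal matrix of indeterminates $\zeta_v$, indexed by the vertices of $H'$. Expanding as in~\eqref{eq:classes}, and using (b) and (c), we get $\det(Z-W')=\det(Y-W)$. Here $Y$ is diagonal, with entry $\prod_{v\in U}\zeta_v-c'(U)$ at the class $U$ and entry $\zeta_0$ at $0$. Set $\zeta_v=1$ for $v\in J$. The left side becomes $\det(Z_{NN}-\widetilde W)$. So, after the numbers $c'(U)$ are subtracted from its diagonal, $\widetilde W$ has the same principal minors as $W$. By Proposition~\ref{prop:loewy}, the off-diagonal part of $\widetilde W$ is diagonally similar to $W$ or its transpose. In particular, $\widetilde W$ has no cut, whichever representatives we choose.

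\medskip\noindent
{\bf Step 3: Each class is an unbranched path in $H'$.}
Apply Lemma~\ref{lem:series} to $H'$ and a class $U$ with $|U|\ge2$. Suppose that two of the sets $X_a$ are nonempty, say $v\in X_1$ and $v'\in X_b$ with $b\ne1$.

We claim that $v$ and $v'$ are not in the same class. If they were, every cycle through $v$ would contain $v'$, and hence $U$. In such a cycle, we may replace the segment from $i_1$ to $i_2$ by that of any other cycle through $U$. The result still contains $v'$, so the new segment contains $v$. Thus $v$ would be in series with $U$ in $H'$, contrary to Step~1.

We may therefore choose $N$ to contain $i_1$, $v$, and $v'$. Put $N_1=N\cap X_1$ and $N_2=N\smallsetminus(N_1\cup\{i_1\})$; both are nonempty. Every path that leaves $X_1\cup\{i_1\}$ passes through $i_2\in J$. So the blocks of $\widetilde W$ from $N_1\cup\{i_1\}$ to $N_2$, and from $N_1$ to $N_2\cup\{i_1\}$, have rank at most $1$. Every path that enters $X_1$ passes through $i_1$, so the block from $N_2$ to $N_1$ is zero. Since $|N|\ge4$, one of the partitions $(N_1\cup\{i_1\},N_2)$ and $(N_1,N_2\cup\{i_1\})$ is a cut. This contradicts Step~2.

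So we may assume that only $X_r$ is nonempty. Then $U$ is a path $i_1\to\cdots\to i_r$, entered only at $i_1$ and left only from $i_r$. The only other edge it can contain is $i_r\to i_1$.

\medskip\noindent
{\bf Step 4: Conclusion.}
Contract these paths in $H'$ and ignore loops. By Step~2, the result is the weighted skeleton of $\M$ or its reverse, up to scaling. Since $|E'|=|E|$, none of the edges $i_r\to i_1$ is present. By (a), the two models then have the same diagonal entries on each chain, up to order.

It remains to match the labels. If $0$ was deleted, there is one input and one output, and they are the ends of a chain. By (c), the input and output of $\M'$ are the ends of the corresponding path, and the two paths have equal weights.

Otherwise, input edge $j$ of $\hG'$ corresponds to some edge $e$ of $\hG$ at $0$. By (c), the cycles of $\hG$ through $e$ and those through input edge $j$ have the same total weight. Distinct cycles have distinct monomials as weights, so these two sets of cycles coincide. Without reversal, this forces $e$ to be input edge $j$, and the same argument applies to outputs. With reversal, $e$ is an output edge. Every input edge lies on a cycle with every output edge, so this forces $|\In|=|\Out|=1$.

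In all cases, corresponding cycles have equal labels and equal weights. This remains true when the gains are reset to $1$, which completes the proof.
\end{proof}

\section{Staged models and long-ear models}\label{sec:families}

We now show that rigidity follows from local identifiability after a division into stages (Section~\ref{sec:stages}), and that it holds for a large class defined by the graph alone (Section~\ref{sec:ears}).

\subsection{Staged models}\label{sec:stages}

To \textbf{divide} a compartment $v$ into $r$ stages is to replace it by a path $v_1\to\cdots\to v_r$. Edges of the network that entered $v$ now enter $v_1$, and edges that left $v$ now leave $v_r$. A \textbf{staged version} of $\M$ is a model obtained by dividing every compartment into at least two stages. The number of stages may vary with the compartment, every edge has its own parameter, and the leaks may be placed anywhere.

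\begin{theorem}[Local to global]\label{thm:stages}
If a model has the expected dimension, then all of its staged versions are rigid. In particular, Theorem~\ref{thm:main} applies to them.
\end{theorem}

\begin{proof}
By~\eqref{eq:xi}, dividing $v$ into stages changes $f$ by a substitution. The factor $z_v$ is replaced by $\prod_a(s-d_{v_a})$ divided by the product of the weights of the new edges.

\medskip\noindent
{\bf Two stages.}
Take a generic weighting $(d,w)$ of the original network. Then $\dim T=m$, by Lemma~\ref{lem:expected}. Divide each compartment $v$ into two stages, with diagonal entries $\pm\sqrt{d_v}$, joined by an edge of weight $1$. The new transfer function is $f(s^2)$. This holds for all nearby $(d,w)$, so the new space $\widetilde T$ contains $t(s^2)$ for every $t\in T$. Thus $\widetilde T+s\widetilde T$ contains an $m$-dimensional space of even functions and an $m$-dimensional space of odd functions. The new network has $m+n$ edges and $2n$ compartments, and $2m=2(m+n)-2n$. By semicontinuity, it is rigid.

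\medskip\noindent
{\bf More stages.}
It suffices to show that a rigid model stays rigid when one compartment $v$ is divided in two. Let $m,n,\chi$ refer to the rigid model. Give the added stage the diagonal entry $1/\varepsilon$, and give the added edge the weight $-1/\varepsilon$. Then $z_v$ is replaced by $z_v(1-\varepsilon s)$. The new characteristic polynomial is a constant multiple of
\[
\chi(s)-\varepsilon s(s-d_v)\chi_{[n]\smallsetminus\{v\}}(s).
\]
We use one of its roots $\lambda$ as a parameter in place of $\varepsilon$, by setting
\[
\varepsilon=\frac{\chi(\lambda)}{\lambda(\lambda-d_v)\chi_{[n]\smallsetminus\{v\}}(\lambda)}.
\]
This function is nonconstant in $\lambda$, so generic $(d,w,\lambda)$ give a generic weighting of the new network. It is regular at $\lambda=\infty$, where it vanishes for all $(d,w)$.

Let $T_\lambda$ be the span of the partial derivatives of the new transfer function with respect to $(d,w)$, with $\lambda$ held fixed. At $\lambda=\infty$ these are the partial derivatives of $f$. By semicontinuity, $\dim(T_\lambda+sT_\lambda)\ge2m-n$ generically. By Lemma~\ref{lem:expected}, the new transfer function has a simple pole at $s=\lambda$. So the elements of $T_\lambda+sT_\lambda$ have at most a simple pole there, while the derivative with respect to $\lambda$ has a double pole. The total dimension is therefore at least $2m-n+1=2(m+1)-(n+1)$.
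\end{proof}

\subsection{Long-ear models}\label{sec:ears}

Every network can be built from the vertex $0$ by adding \textbf{ears} one at a time. An ear is a sequence of new edges $a\to v_1\to\cdots\to v_r\to b$, where $r\ge0$, the vertices $v_i$ are new, and the vertices $a$ and $b$ are old and possibly equal. The construction may be chosen to pass through any given subnetwork. An ear is \textbf{inner} if $a\ne0$ and $b\ne0$.

\begin{definition}
A model is an \textbf{ear model} if its network can be built so that every inner ear has $r\ge1$. It is a \textbf{long-ear model} if its network can be built so that every inner ear has $r\ge2$.
\end{definition}

\begin{theorem}\label{thm:ears}
Every ear model has the expected dimension. Every long-ear model is rigid.
\end{theorem}

The first statement is due to Baaijens and Draisma~\cite{BD} when the ears of $G$ start from a compartment that is both an input and an output. Before the proof, we give examples.

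\begin{example}\label{ex:ears}
The model in Example~\ref{ex:running} is a long-ear model. So is a directed cycle $1\to\cdots\to n\to1$ with $\In=\{1\}$ and $\Out=\{p\}$, if $p\le n-2$. Every model becomes a long-ear model when two compartments are inserted in each edge of $G$. In fact, $2(|E|-n+1)$ inserted compartments suffice: start with a path from an input to an output, complete $G$ with $|E|-n+1$ inner ears, and lengthen each of them.

For a prime example, insert two compartments in each edge of a complete directed graph on at least three vertices, and let one original vertex be the only terminal. By Theorem~\ref{thm:prime}, the response of this one compartment determines the graph.
\end{example}

\begin{example}\label{ex:trees}
Suppose that $\In\cap\Out\ne\varnothing$, and that deleting any edge of $G$ destroys strong connectivity. Then $\M$ is an ear model. Indeed, build $G$ by ears from a compartment in $\In\cap\Out$; an inner ear with $r=0$ would be an edge that could be deleted.

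In particular, consider a bidirected tree with $\In=\Out=\Leak=\{1\}$. It is identifiable~\cite{BGMSS}, and it has $2n-1$ parameters and $2n-1$ nonconstant coefficients. So each such tree reproduces the generic data of every other one with $n$ compartments. By Theorem~\ref{thm:stages}, however, its staged versions are rigid. Their classes are the vertices of the tree, the nonzero cycle sums give the edges, and the path sum gives the root. Hence staged versions of nonisomorphic rooted trees are distinguishable. This shows that neither two stages nor two interior compartments can be replaced by one.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:ears}]
We show by induction on the ears that $\dim T\ge m$ in the first case, and that $\dim(T+sT)\ge2m-n$ in the second. Both hold for the network with the single vertex $0$. An ear increases $m$ by $r+1$, and it increases $2m-n$ by $r+2$.

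Take a generic weighting of the old network, with matrices $A,B,C$. Let $f_0$ be its transfer function. If the ear creates an input or an output, we pad with zeros. Let $\kappa$ be the product of the weights on the ear, let $P=\prod_i(s-d_{v_i})$, and put $g=\kappa/P$. Eliminating the new compartments gives
\[
f=f_0+\frac{g}{1-g\rho}\,qp.
\]
Here $p$ is row $a$ of $(sI-A)^{-1}B$, or the unit row of the new input if $a=0$. Likewise, $q$ is column $b$ of $C(sI-A)^{-1}$, or the unit column of the new output if $b=0$. The scalar $\rho$ is entry $(a,b)$ of $(sI-A)^{-1}$ for an inner ear, and it is $0$ otherwise. The old network is strongly connected, so $qp\ne0$.

Choose the roots of $P$ to be distinct, to avoid the eigenvalues of $A$, and to avoid the zeros of some nonzero entry of $qp$. For $\kappa\ne0$, the derivatives of $g$ with respect to $\kappa$ and the $d_{v_i}$ span the functions $R/P^2$, where $R$ is a polynomial of degree at most $r$. So $T$ is spanned by the derivatives of $f$ with respect to the old parameters, together with the matrices
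\[
\frac{s^\ell}{P^2(1-g\rho)^2}\,qp\qquad(0\le\ell\le r).
\]
To span $T+sT$, we add $s$ times the former derivatives and allow $\ell=r+1$. These spanning sets are regular at $\kappa=0$. By semicontinuity, it suffices to show that no matrix $(R/P^2)\,qp$ with $R\ne0$ lies in the old space $T+sT$, where $\deg R\le r$ in the first case and $\deg R\le r+1$ in the second.

If the ear is not inner, such a matrix has a nonzero entry in a new row or column. If the ear is inner, then $\deg R<2r$ in both cases, so the matrix has a pole at a root of $P$. Elements of the old space have neither feature. Lemmas~\ref{lem:expected} and~\ref{lem:relations} complete the proof.
\end{proof}

\section{Leaks and the identifiability degree}\label{sec:degree}

So far, we have determined the parameters up to scaling. The leaks decide whether the scaling can be determined as well. We treat this question first, and then we count the points of the fiber.

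\subsection{Removing the scaling}

A model is \textbf{leak-linked} if $G$ has $|\Leak|$ vertex-disjoint paths, possibly of length $0$, each from a terminal to a leak. On a directed cycle, this is the interlacing of leaks and terminals that appears in~\cite{cycle}. Models whose leaks lie at terminals were studied in~\cite{BM1,MSE}.

Let $\overline G$ be the undirected multigraph obtained from $G$ by merging all terminals into one vertex. A set of edges of $G$ is \textbf{admissible} if it is a forest in $\overline G$, its edges have distinct tails, and no tail is a leak.

\begin{proposition}\label{prop:leaks}
Let $\M$ be a model with the expected dimension.
\begin{enumerate}
\item $\M$ is identifiable if and only if it is leak-linked. In that case, no other parameter vector has the same image in $\cP$ as a generic $k$.
\item An edge parameter $k_{ij}$ is identifiable if and only if every admissible set of maximum size connects $i$ and $j$ in $\overline G$. A leak parameter $k_{0j}$ is identifiable if and only if the parameters of all edges leaving $j$ are.
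\end{enumerate}
\end{proposition}

\begin{proof}
Put $L_j(h)=\sum_{i:\,j\to i}k_{ij}(h_i-h_j)$. By Lemmas~\ref{lem:generic} and~\ref{lem:expected}, the kernel of the Jacobian matrix at a generic $k$ consists of the infinitesimal scalings that are tangent to the model. These are given by $\delta k_{ij}=k_{ij}(h_i-h_j)$ and $\delta k_{0j}=-L_j(h)$, where
\begin{equation}\label{eq:harmonic}
h=0\text{ on the terminals},\qquad L_j(h)=0\text{ for all }j\notin\Leak.
\end{equation}
View~\eqref{eq:harmonic} as a system in the $n-\tau$ nonterminal entries of $h$, and expand a minor multilinearly in its rows. We get one monomial for each choice of an outgoing edge per row. These monomials are distinct, and their coefficients are minors of the incidence matrix of $\overline G$. So the rank of the system is the maximum size of an admissible set.

The same expansion applies with one more row. The row $h_i-h_j$ raises the rank if and only if some maximum admissible set fails to connect $i$ and $j$. For a leak $j$, the row $L_j$ raises the rank if and only if $h_i-h_j$ does so for some edge $j\to i$. This proves (2).

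The model is identifiable if and only if some admissible set has $n-\tau$ edges. Such a set is a spanning forest of $G$ with one terminal in each component. Each component is directed toward a single sink, and every leak is a sink. This gives the required paths. Conversely, given the paths, shorten them until each contains only one terminal, and add the unused terminals as isolated vertices. By strong connectivity, the other compartments can be attached one at a time, each by an edge into the part already built. The result is admissible and has $n-\tau$ edges.

Finally, a parameter vector with the same image as $k$ is a scaling of $k$ by some $h$ that equals $1$ on the terminals. For $j\notin\Leak$, column $j$ of its matrix sums to $L_j(h)/h_j$. So $h-\mathbf 1$ solves~\eqref{eq:harmonic}, and $h=\mathbf 1$ if $\M$ is identifiable.
\end{proof}

By Lemmas~\ref{lem:expected} and~\ref{lem:relations} and Theorem~\ref{thm:ears}, the proposition applies to all rigid models and all ear models. In particular, it covers bidirected trees with $\In\cap\Out\ne\varnothing$. For those trees, part~(2) answers the question on individual parameters raised in~\cite{cycle}.

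\subsection{The degree}

Let $\Gamma$ be the group of permutations of $[n]$ that preserve the family of vertex sets of cycles of $G$ and also, for each input $j$ and each output $i$, the family of vertex sets of paths from $j$ to $i$.

\begin{theorem}[Identifiability degree]\label{thm:degree}
Let $\M$ be a leak-linked long-ear model. Then $\Gamma$ acts on $\cP$ by permuting diagonal entries and cycle weights. The identifiability degree of $\M$ is the order of the subgroup that preserves the Zariski closure $\mathcal S\subseteq\cP$ of the image of the parameter space. If $|\Leak|=\tau$, the degree is $|\Gamma|$.
\end{theorem}

\begin{proof}
Every ear contains a new compartment, an input edge, or an output edge. Taking the ears in reverse order, we see that a circulation is determined by its flows through the compartments and along the input and output edges. So a cycle of $\hG$ is determined by its compartments and labels, and each $\pi\in\Gamma$ permutes the cycles and preserves their linear relations. This defines an action on $\cP$ over $\Q$. By~\eqref{eq:mason}, it preserves $\chi$ and $f$.

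Next, no class $U$ is the vertex set of a cycle of $G$. Indeed, the first ear that meets $U$ lies on a cycle of the network built so far, so its interior contains all of $U$. A cycle with vertex set $U$ would have an edge outside this ear. That edge would be an inner ear with $r=0$.

Let $k$ be generic, with image $\bar k\in\mathcal S$. By Theorem~\ref{thm:main} and the previous two paragraphs, every point of the fiber of $k$ has image $\pi\bar k$ for some $\pi\in\Gamma$. The variety $\mathcal S$ is irreducible and defined over $\Q$, and $\bar k$ is a generic point of it. So $\pi\bar k\in\mathcal S$ if and only if $\pi\mathcal S=\mathcal S$. In that case $\pi\bar k$ is also a generic point of $\mathcal S$. By Proposition~\ref{prop:leaks}(1), it is the image of exactly one parameter vector. The points $\pi\bar k$ are distinct, because the diagonal entries of $A$ are distinct. This proves the formula for the degree.

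If $|\Leak|=\tau$, then $\dim\mathcal S=|E|+\tau$. So $\mathcal S$ is the variety $\cP_1$ from the proof of Lemma~\ref{lem:expected}, which is preserved by all of $\Gamma$.
\end{proof}

\begin{example}[Examples~\ref{ex:running} and~\ref{ex:ears}, continued]
For the model in Example~\ref{ex:running}, the group $\Gamma$ is generated by $(2\,3)$ and $(2\,4)(3\,5)$, so the degree is $8$. For a leak-linked directed cycle with $\In=\{1\}$, $\Out=\{p\}$, $p\le n-2$, and $\tau$ leaks, the degree is $p!\,(n-p)!$. For $p=1$, this is the value $(n-1)!$ found by Gross, Meshkat, and Shiu~\cite{GMS}.
\end{example}

\section{Discussion}\label{sec:discussion}

We showed that the rank of $T+sT$ can certify global statements about a compartmental model, including the recovery of its graph. After a division into stages, this certificate follows from local identifiability up to scaling, on every strongly connected graph.

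Rigidity is sufficient for these conclusions, but it is not necessary for global identifiability. With one input and one output, $\dim(T+sT)\le2n+1$, so a rigid model has at most $3(n-1)/2$ edges. Long-ear models attain this bound, whereas identifiable models can have $2(n-1)$ edges. Example~\ref{ex:trees} shows that the conclusion of Theorem~\ref{thm:main} fails at the upper end of this range. It is open which models in between satisfy it.

Our stages have independent rates. In applications, the stages of a compartment are often given a common rate, and such parameter vectors are not generic in our sense. We do not know whether the local-to-global theorem holds for them. Also, the degrees in Theorem~\ref{thm:degree} count complex solutions, and it would be useful to know which of these solutions are positive.

Finally, Theorem~\ref{thm:prime} is a uniqueness statement. We leave open the problem of constructing the graph efficiently from the input-output equations.

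\end{document}
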